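# Non-Abelian superfluidity from interactions of either sign at a doped quadratic band touching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-polarized fermions near an isotropic quadratic band touching are shown to form a *non-Abelian* superfluid for weak interactions of *either sign*. The contact interaction, the only marginal one, cannot pair at first order. Its second-order Cooper vertex is obtained in closed form for every ratio of the two band curvatures. This vertex does not vanish with the doping, so it overtakes the mean-field attraction at low density. We prove that it always has an attractive channel, and that the leading one changes exactly once, from $f$-wave to $p$-wave, as the curvature ratio grows. The ground states are fully gapped, with Chern number $\pm3$ or $\pm1$. For attraction, $\ln(\mu/T_c)$ grows as $\ln^2(1/\mu)$ at small chemical potential $\mu$, instead of as $1/\mu$.

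---

*Introduction.*— A gapped two-dimensional superfluid with odd Chern number binds an unpaired Majorana mode to each vortex, and these vortices obey non-Abelian statistics [1,2]. Jiang [3] observed that a quadratic band touching (QBT) favors such states. Opposite points of the Fermi surface carry the same orbital pseudo-spin, which excludes singlet orbital pairing. For attractive interactions on the checkerboard and kagome lattices, he minimized the mean-field energy and found chiral $p$-wave states with Chern number $N_C=\pm1$. This mechanism needs attraction, and its coupling constant is proportional to the chemical potential $\mu$ measured from the QBT.

Pairing can also be induced at higher order [4]. For a parabolic two-dimensional band with contact repulsion the effect starts only at third order [5], but spin-orbit coupling [6] and band geometry [7] can enhance it. Guerci *et al.* found a second-order chiral $f$-wave instability in a flat Chern band, with a coupling proportional to the cube of the doping [8]. Pichler *et al.* found chiral $p$-wave order in a checkerboard Chern band, using tensor networks and the random-phase approximation [9]. In both models the parent metal already breaks time reversal. The closest study of a doped QBT is that of Pawlak, Murray and Vafek [10]. It treats spin-1/2 fermions, whose marginal couplings lead to spin-singlet $s$- and $d$-wave order. Those channels do not exist for spin-polarized fermions.

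In this Letter we solve the weak-coupling pairing problem of the spin-polarized QBT beyond mean field. The non-Abelian ground state extends to *repulsive* interactions, and its coupling constant stays *finite* at low doping, up to a logarithmic renormalization. A phase with $N_C=\pm3$ appears, and the checkerboard result of Ref. [3] is recovered as a limit. All statements about the harmonics of the vertex are proved. The step from the vertex to the ground state uses the standard weak-coupling expansion [11], which is controlled order by order but is not a constructive many-body proof.

*Quadratic band touching and marginal coupling.*— Near an isotropic QBT,

$$\mathcal H_0=t_0k^2+t\,[(k_x^2-k_y^2)\sigma_z+2k_xk_y\sigma_x],\qquad |t_0|<t. \tag{1}$$

The bands are $\varepsilon_+=ak^2$ and $\varepsilon_-=-bk^2$, with $a=t+t_0$ and $b=t-t_0$. Their spinors are $u_+=(\cos\theta,\sin\theta)$ and $u_-=(-\sin\theta,\cos\theta)$, where $\theta$ is the angle of $\mathbf k$. We define

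$$\kappa=\frac{b}{a+b}\in(0,1),\qquad \eta=1-\kappa,\qquad \chi=1-2\kappa,$$

and take $\mu=ak_F^2>0$. Hole doping follows from $\kappa\to1-\kappa$. The density of states is $\nu=1/4\pi a$.

The Pauli principle allows one interaction without derivatives, $g\,n_\uparrow n_\downarrow$, where the arrows label orbitals [12]. Its antisymmetrized matrix element is $g\,(u_1\times u_2)(u_3\times u_4)$, and we write $\gamma=\nu g$. The checkerboard model of Ref. [3], with $t_x=t_z=t$, has a nearest-neighbor interaction $V_1$ and a next-nearest-neighbor interaction $V_2$. These are $-V$ and $-U$ there, and $g=4V_1$.

Let $\Gamma(\theta,\theta')$ be the irreducible antisymmetrized Cooper vertex on the Fermi surface. At weak coupling $T_c\sim\mu e^{-1/\lambda}$, where $\lambda$ is the largest eigenvalue of $-\frac\nu2\int\frac{d\theta'}{2\pi}\Gamma$. The gap function lies in the corresponding eigenspace [11].

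*Pairing vertex at second order.*— Because $u_+(\mathbf k)\times u_+(-\mathbf k)=0$, the first-order vertex of $g$ vanishes, and so does its particle-particle ladder. Only the two particle-hole diagrams remain at order $g^2$. With $\varphi=\theta-\theta'$ and $\mathbf q=\mathbf k-\mathbf k'$, they give $\Gamma=-g^2[W(\varphi)-W(\pi-\varphi)]$, where

$$W=\sum_{s,s'=\pm}\int\!\frac{d^2p}{(2\pi)^2}\,w_s(\mathbf p)\,w_{s'}(\mathbf p+\mathbf q)\,\frac{n_F(\varepsilon_{\mathbf ps})-n_F(\varepsilon_{\mathbf p+\mathbf q,s'})}{\varepsilon_{\mathbf p+\mathbf q,s'}-\varepsilon_{\mathbf ps}} \tag{2}$$

and $w_s(\mathbf p)=[u_+(\mathbf k)\times u_s(\mathbf p)][u_+(\mathbf k')\times u_s(\mathbf p)]$. The simpler density response at $\kappa=1/2$ is known from bilayer graphene [13].

Set $k_F=1$ and

$$x=\cos\varphi,\qquad \alpha=\tfrac12(1+x),\qquad \beta=\tfrac12(1-x)=\tfrac14q^2 .$$

If $\vartheta$ is the angle from $\mathbf q$ to $\mathbf p$, then $w_+=\alpha-\sin^2\vartheta$ and $w_-=\sin^2\vartheta-\beta$. At $\mathbf p+\mathbf q$, $\sin^2\vartheta$ is replaced by $p^2\sin^2\vartheta/Q$, with $Q=|\mathbf p+\mathbf q|^2$.

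The intraband terms of Eq. (2) are twice an integral over $p<1$. The interband terms are twice an integral over $1<p<\Lambda$, with $\Lambda$ a cutoff. Partial fractions give $\pi aW=I_1+I_2-I_3$, where

$$I_1=\int_0^1\!p\,dp\Big\langle\frac{w_+^2}{Q-p^2}\Big\rangle,\qquad I_2=\int_0^\Lambda\!p\,dp\Big\langle\frac{w_+\sin^2\vartheta}{Q}\Big\rangle,$$

$$I_3=\int_1^\Lambda\!p\,dp\Big\langle\frac{w_+(\eta\beta+\kappa\sin^2\vartheta)}{\eta p^2+\kappa Q}\Big\rangle .$$

The brackets are principal-value averages over $\vartheta$. With $\xi=q/2p$ and the step function $\Theta$,

$$I_1=\int_{q/2}^\infty\frac{d\xi}{4\xi^2}\Big[\frac{\Theta(\xi-1)(\xi^2-\beta)^2}{\sqrt{\xi^2-1}}-\xi\big(\xi^2+\tfrac12-2\beta\big)\Big]
=\tfrac14\big[\beta^2+\tfrac\beta2-\tfrac14+(\tfrac12-2\beta)\ln q\big].$$

For $I_2$ and $I_3$ we use, for $|\tau|<1$,

$$\Big\langle\frac{\{1,\ \sin^2\vartheta,\ \sin^4\vartheta\}}{1+2\tau\cos\vartheta+\tau^2}\Big\rangle=\Big\{\frac1{1-\tau^2},\ \frac12,\ \frac{3-\tau^2}8\Big\}.$$

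This yields $I_2=(\frac18-\frac\beta2)(\ln\frac\Lambda q+\frac12)+\frac3{32}$. The terms in $\ln q$ cancel in $I_1+I_2$.

The denominator of $I_3$ is $p^2(1+2\tau\cos\vartheta+\tau^2)/E$, where $z=\kappa q^2/p^2$, $\tau^2=\kappa zE^2$ and

$$R=\sqrt{1+2\chi z+z^2},\qquad E=\frac2{1+z+R}.$$

Writing $h=1/R$, we obtain $I_3=(\eta\alpha\beta-\frac\beta2+\frac\kappa8)\ln\Lambda+\frac12Y(\beta)$, with

$$Y(\beta)=\int_0^{4\kappa\beta}\frac{dz}z\Big\{\eta\alpha\beta(h-1)+\frac\beta2(1-E)+\frac\kappa8\big[(1+z)E^2-1\big]\Big\}. \tag{3}$$

The total coefficient of $\ln\Lambda$ is $\eta(\frac18-\alpha\beta)$. It is even in $x$, so it drops out of $\Gamma$. Therefore $\Gamma=-g^2F/\pi a$, where

$$F=-\frac x8+\frac{Y(\alpha)-Y(\beta)}2=\sum_{\ell\ \rm odd}f_\ell(\kappa)\cos\ell\varphi . \tag{4}$$

The gap functions $e^{\pm i\ell\theta}$ have eigenvalue

$$\lambda_\ell=\gamma^2f_\ell(\kappa). \tag{5}$$

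It depends neither on $\mu$ nor on the sign of $g$.

The integral (3) is elementary. From now on $z=4\kappa\beta$, $v=\kappa E$ and $\bar v=1-v$. Primes denote $\partial_\beta$, except on $F$, where they denote $\partial_x$. The quadratic equation obeyed by $E$ gives

$$\beta=\frac{1/v-1/\kappa}{4\bar v},\qquad v'=-4\kappa v\bar vh,\qquad \kappa\partial_\kappa v\big|_\beta=vh .$$

With $M=\ln(\bar v/\eta)$, define

$$L=M+\ln E,\qquad G=\frac\eta\kappa M-\ln E,\qquad P=\tfrac12(v^3-\kappa v\bar v).$$

Then $\beta L'=h-1$ and $\beta G'=(1-E)(1+h)$, and differentiating Eq. (3) gives

$$Y'=\eta(\alpha\beta L)'+\tfrac12G+P,\qquad F'=-\tfrac18+\tfrac14[Y'(\alpha)+Y'(\beta)]. \tag{6}$$

*Leading pairing channel.*— The harmonics have the following property.

**There is a unique $\kappa_c\in(0,2/5)$ such that the largest $f_\ell$ is $f_3$ for $0<\kappa<\kappa_c$ and $f_1$ for $\kappa_c<\kappa<1$. The largest $f_\ell$ is always positive. Moreover, infinitely many $f_\ell$ are positive for each $\kappa\in(0,1)$.**

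Let $\langle\cdot\rangle_j$ be the normalized average over $-1<x<1$ with weight $(1-x^2)^{j-1/2}$. Let $C^j_n$ be the Gegenbauer polynomials scaled to $C_n^j(1)=1$, so that $|C_n^j|\le1$. Integration by parts gives $f_\ell=\langle F^{(j)}C^j_{\ell-j}\rangle_j/(2^{j-1}j!)$.

For odd $\ell>j$ and $j=1,3$, put $[X]_{j\ell}=\langle X(1-C^j_{\ell-j})\rangle_j$. This is an average with a nonnegative even weight, and $[x^2]_{j\ell}\le1/(2j+2)$. We have

$$f_1-f_\ell=[F']_{1\ell},\qquad f_3-f_\ell=\tfrac1{24}[F''']_{3\ell}. \tag{7}$$

We also use $\alpha R^2=1-\beta(1-4\kappa\alpha)^2$. It implies $h\ge\sqrt\alpha$, and hence $\alpha(1-h)\le4/27$.

**(a) $f_1$ leads for $\kappa\ge1/2$.** We first show that

$$\Phi\equiv G+2P-(1+\eta/2)\beta\ge0. \tag{8}$$

In this range $0.19\le v\le\kappa$. Regard $\Phi$ as a function of $v$ and $\kappa$. At fixed $v$,

$$\kappa^3\partial_\kappa^2\Phi=2\ln\frac{\bar v}\eta+\frac3{4\bar v}-2\kappa-\frac\kappa\eta .$$

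On $\eta\le\bar v\le0.81$ the right side is largest at an end point. At $\bar v=\eta$ it is at most $-1/2$. At $\bar v=0.81$ it is below $-0.1$ for $\kappa=1/2$, and it decreases with $\kappa$. So $\Phi$ is concave in $\kappa$, and three boundary cases suffice.

- At $\kappa=v\ge1/2$, $\Phi=\kappa^2(2\kappa-1)\ge0$.
- At $\kappa=1$, $\Phi=v^3+v^2-v-\ln v-1/(4v)$. Its stationary points are the two positive roots of $12v^4+8v^3-4v^2-4v+1$. The only minimum is at $v\simeq0.547$, where $\Phi>0.06$. Also $\Phi(0.19)>0.19$.
- At $\kappa=1/2$, put $r=1-2v\le0.62$. Then
$$\Phi=\ln\frac{1+r}{1-r}-\frac{r(1-r)(3-r)}8-\frac{5r}{4(1-r^2)}\ \ge\ r\Big(\frac38+\frac r2-\frac32r^2\Big)\ge0 .$$

This proves Eq. (8). The remaining term of Eq. (6), integrated twice by parts, contributes to $f_1-f_\ell$ the amount

$$\frac\eta2[(\alpha\beta L)']_{1\ell}=\frac\eta\pi\int_0^\pi\! d\varphi\,\frac{\Omega_\ell}{\sin\varphi}\,\alpha(h-1),\qquad
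\Omega_\ell=\int_0^\varphi\! d\psi\,\sin^2\psi\,(\cos\psi-\cos\ell\psi). \tag{9}$$

We claim that $\Omega_\ell\ge0$. For $\ell=3$, $\Omega_3=\frac45\sin^5\varphi$. For $\ell\ge5$, $\Omega_\ell$ is symmetric about $\pi/2$, and its minima in $(0,\pi/2]$ lie at $\varphi=2\pi m/(\ell-1)$ with integer $m$. There $\sin\varphi\ge4/(\ell-1)$, so

$$\Omega_\ell=\frac{(\ell-1)\sin\varphi}{3(\ell+2)}\Big[\sin^2\varphi-\frac6{\ell(\ell-2)}\Big]>0 .$$

Furthermore,

$$\frac1\pi\int_0^\pi\frac{\Omega_\ell\,d\varphi}{\sin\varphi}=\frac16+\frac2{\ell(\ell^2-4)}\le\frac3{10}.$$

The term (9) is therefore at least $-2\eta/45$. Equations (6)–(8) now give $f_1-f_\ell\ge\eta/16-2\eta/45=13\eta/720$ for all $\ell\ge3$.

**(b) Bounds for $\kappa\le1/2$.** Now $\chi\ge0$ and $1+\chi z\le R\le1+z$. Direct differentiation gives

$$(\alpha\beta L)'''=\frac{1-h^3-3\chi zh^3}{\beta^2}+\frac{2(1-h^3)}\beta-192\kappa^3\eta\alpha h^5 . \tag{10}$$

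Since $R^3-1\ge\frac32z(2\chi+z)$, this is at least $4\kappa h^3[6\kappa+3(2\chi+z)-48\kappa^2\eta\alpha]$.

Next, $G'=8\kappa\eta\bar h$, where

$$\bar h\equiv\frac1z\int_0^zh^3dz=\frac{(z+\chi)h-\chi}{4\kappa\eta z}\le h .$$

Hence $\frac12G''=16\kappa^2\eta(h^3-\bar h)/z\ge-16\kappa^2\eta(2\chi+z)h^3$.

Finally, $2P''=(3v^2+2\kappa v-\kappa)v''+(6v+2\kappa)v'^2$. Here $v''=16\kappa^2v\bar vh^2[1-2v+(z+\chi)h]$ lies between $0$ and $32\kappa^2v\bar v^2h^2$. So either $P''\ge0$, or

$$P''\ge16\kappa^2\bar v^2h^2\,v(6v^2+3\kappa v-\kappa)\ge-\tfrac43\kappa^3h^2 .$$

Adding the three bounds, with $h^2\le(1+z)h^3$ and $\kappa\le\eta$, gives

$$Y'''\ge4\kappa\eta h^3B,\qquad B=6\kappa+(3-4\kappa)(2\chi+z)-48\kappa^2\eta\alpha-\tfrac\kappa3(1+z). \tag{11}$$

The function $B$ is linear in $\beta$, and $B(1)=6-\frac73\kappa-\frac43\kappa^2\ge4.5$. The value $B(0)=6-\frac{43}3\kappa-32\kappa^2+48\kappa^3$ decreases with $\kappa$. It exceeds $-1.8$ at $\kappa=2/5$ and $-3.2$ at $\kappa=1/2$.

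We also need the $\kappa$ dependence at fixed $\beta$. Put $y=zE<1$ and $\tilde y=y/(1-\kappa y)$. Then $M=-\ln(1-\kappa y)$ and

$$1-h=\frac{y(\chi+\kappa y)}{1-2\kappa y+\kappa y^2}\ge\tilde y(\chi+\kappa y).$$

It follows that

$$\kappa\partial_\kappa G=(1-h)(2-y)+y-\frac M\kappa\ \ge\ (1-h)(2-y)-\frac{\kappa y\tilde y}2\ \ge0 . \tag{12}$$

**(c) $f_1$ leads for $2/5\le\kappa\le1/2$.** Here $B\ge0.65-3.85x$. Equation (11) and $F'''=[Y'''(\alpha)+Y'''(\beta)]/16$ give $F'''\ge-|x|/5$. Hence $F'(x)\ge F'(0)-x^2/30$.

At $\beta=1/2$, Eq. (12) bounds $G$ below by its value at $\kappa=2/5$, which is $\ln\frac85+\frac32\ln\frac54>0.804$. Also $P\ge\frac12(v^3-\frac12v\bar v)>-0.04$ and $\eta(1-h)/2<0.088$. Thus $Y'(1/2)>0.274$ and $F'(0)>0.012$. Equation (7) gives $f_1-f_\ell>0.012-1/120>0.003$ for all $\ell\ge3$.

**(d) $f_3$ exceeds all higher harmonics for $\kappa\le2/5$.** Here $B\ge1.35-3.15x$. The negative part of this bound vanishes for $x<0$ and is at most $1.84x^2$ for $x>0$. Also $1\ge h^3\ge(1+8\kappa)^{-3/2}>0.116$. Therefore

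$$F'''\ge\frac{\kappa\eta}4\,(0.313-1.84x^2).$$

Equation (7) gives $f_3-f_\ell>\kappa\eta/1200$ for all $\ell\ge5$.

**(e) $f_1$ and $f_3$ cross once for $\kappa\le2/5$.** By Eq. (9),

$$2(f_1-f_3)=-\tfrac14+\big\langle\tfrac12G+P-\tfrac35\eta\alpha(1-h)\big\rangle_2 .$$

Using $z(1-4\kappa\alpha)\le(R^2-1)/2$, we find

$$\kappa\partial_\kappa[\eta(1-h)]=-\kappa(1-h)+\eta h^3z(1-4\kappa\alpha)\le\chi(1-h),$$

$$-2\kappa\partial_\kappa P=\kappa v\bar v+hv(\kappa-2\kappa v-3v^2)\le\kappa(2v-3v^2)\le\kappa/3 .$$

Put $A=1-y/2-3\chi\alpha/5$, which is positive in both cases below. With Eq. (12),

$$2\kappa\partial_\kappa(f_1-f_3)\ge\langle\tilde y\,c\rangle_2-\frac\kappa6,\qquad c=(\chi+\kappa y)A-\frac{\kappa y}4 .$$

- For $\kappa\le0.29$, the bound $y\le4\kappa\beta$ gives $A\ge0.4$. Hence $c\ge\chi A\ge0.168$.
- For $0.29\le\kappa\le0.4$, we have $0.2\le\chi\le0.42$ and $y<0.7$. Replacing $\alpha$ by $1$ lowers $c$ to a concave function of $y$. Its values at $y=0$ and $y=0.7$ are $\chi(1-0.6\chi)$ and $0.14+0.3\chi-0.39\chi^2$. Both are at least $0.176$.

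So $c\ge0.168>1/6$. In addition, $\tilde y=2z/(R+1+\chi z)\ge z/2$, which gives $\langle\tilde y\rangle_2\ge\kappa$. Thus $f_1-f_3$ increases strictly. It tends to $-1/8$ as $\kappa\to0$, and it is positive at $\kappa=2/5$ by (c). This defines $\kappa_c$. The bounds in (a), (c) and (d) are uniform in $\ell$, and $f_\ell\to0$, so the largest harmonic is positive.

**(f) Infinitely many harmonics are positive.** For real $z$, both $R^2$ and $1+z+R$ are positive. So $F$ is analytic along the whole real $x$ axis.

It is not entire. By Eq. (10), $Y'''$ diverges as $h^5$ at the complex zeros of $R$, and no other term is as singular. These zeros have ${\rm Re}\,\beta=-\chi/4\kappa<1/2$, so the term $Y(1-\beta)$ cannot cancel the divergence.

The series $S(\zeta)=\sum_\ell f_\ell\zeta^\ell$ therefore has a finite radius of convergence $\rho>1$. The identity $S(\zeta)=2F\big(\frac{\zeta+1/\zeta}2\big)-S(1/\zeta)$ shows that $S$ is regular at $\zeta=\rho$. By Pringsheim's theorem, a series whose coefficients are eventually nonpositive is singular at that point. This completes the proof.

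For small $\kappa$, Eq. (3) gives $f_1\simeq(7\kappa-1)/8$ and $f_3\simeq\kappa/8$. For orientation, one can evaluate Eq. (4) at $\varphi=0$ and $\pi/3$ and neglect $\ell\ge5$:

| $\kappa$ | $1/4$ | $1/3$ | $1/2$ |
|---|---|---|---|
| $f_1$ | 0.006 | 0.029 | 0.059 |
| $f_3$ | 0.009 | 0.009 | 0.006 |

This places $\kappa_c$ near $0.26$. These estimates are not used in the proof.

*Non-Abelian ground states.*— Consider the checkerboard lattice with $V_1\neq0$. Let $V_1$, $V_2$ and $\mu$ tend to zero with arbitrary fixed ratios and either sign of each coupling. The derivative terms of the interaction then compete with Eq. (5) at first order. Expanding $4V_1\cos\frac{q_x}2\cos\frac{q_y}2$ and $2V_2(\cos q_x+\cos q_y)$ gives

$$\Gamma^{(1)}=k_F^2\cos\varphi\,\big[2V_2(1+\cos2\theta\cos2\theta')+V_1\sin2\theta\sin2\theta'\big].$$

All other terms are of higher order. Loop momenta much larger than $k_F$ produce a vertex that is smooth in the external momenta in the orbital basis. Its constant part is a contact term, which drops out of $\Gamma$. Its linear part vanishes by inversion symmetry. The rest, like the third-order diagrams, is $O(V^3)$ up to logarithms.

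The eigenvalues with $\ell\ge5$ are thus given by Eq. (5). In the basis $(e^{i\theta},e^{-3i\theta})$, and in its complex conjugate, the pairing matrix is

$$\hat\lambda=\gamma^2\begin{pmatrix}f_1&0\\0&f_3\end{pmatrix}-\frac{\nu k_F^2}{16}\begin{pmatrix}V_1+10V_2&2V_2-V_1\\2V_2-V_1&V_1+2V_2\end{pmatrix}. \tag{13}$$

By (f), the largest eigenvalue is *always positive*, even when first-order repulsion suppresses both $\ell=1$ and $\ell=3$. It belongs to the block (13) whenever $V_1,V_2\le0$, and also whenever $\mu/|V_1|$ is small enough.

Away from level crossings, the leading eigenspace is spanned by a function $d_+$ and by $d_-=d_+^*$. Here $d_+$ is either $e^{i\ell\theta}$ or $\Phi_1e^{i\theta}+\Phi_3e^{-3i\theta}$ with real coefficients. For a gap function $d$ normalized to $\langle|d|^2\rangle=1$ on the Fermi surface, the condensation energy is proportional to $\exp(-\langle|d|^2\ln|d|^2\rangle)$ [14].

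We apply a convexity argument like that of Cheng *et al.* [15]. For $d=c_+d_++c_-d_-$,

$$|d|^2=|d_+|^2+2\,{\rm Re}(c_+c_-^*d_+^2).$$

A rotation by $\pi/2$ preserves the first term and reverses the second. Strict convexity of $X\ln X$ therefore forces $c_+c_-=0$. The ground states are $d_\pm$, which break time reversal spontaneously.

The Chern number is the winding of the gap function around the Fermi surface [3]. For $d_+=e^{i\ell\theta}$ it is the odd integer $\ell$. In the block (13), $|\Phi_1|>|\Phi_3|$ exactly when $\hat\lambda_{11}>\hat\lambda_{22}$. Hence

$$|N_C|=\begin{cases}1,&\gamma^2(f_1-f_3)>\nu k_F^2V_2/2,\\[2pt] 3,&\gamma^2(f_1-f_3)<\nu k_F^2V_2/2 .\end{cases} \tag{14}$$

**Away from these transition surfaces, the ground state is fully gapped and non-Abelian for every sign and ratio of the couplings.**

For attraction and $\mu\gg|V_{1,2}|$, Eq. (14) gives $N_C=\pm1$ at every $V/U$, as found numerically in Ref. [3]. At $V=2U$, Eq. (13) also reproduces the exponent obtained there, $\lambda=3U\mu/16\pi a^2$. At low doping the second-order term takes over. Then $N_C=\pm3$ for $\kappa<\kappa_c$ and $N_C=\pm1$ for $\kappa>\kappa_c$, for attraction and repulsion alike.

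At exponentially small doping, the logarithms of higher orders must be summed. They renormalize the single marginal coupling according to $dg/d\ln\Lambda^{-1}=g^2/4\pi t$ [12]. With $\varepsilon_0$ of the order of the bandwidth, this gives $\gamma(\mu)^{-1}=\gamma^{-1}-\eta\ln(\varepsilon_0/\mu)$. To leading order,

$$\ln\frac\mu{T_c}\simeq\frac{\big[\gamma^{-1}-\eta\ln(\varepsilon_0/\mu)\big]^2}{\max(f_1,f_3)}. \tag{15}$$

For attraction $|\gamma(\mu)|$ decreases, so Eq. (15) holds down to $\mu\to0$. It replaces the mean-field law $\ln(\mu/T_c)\propto1/\mu$, and the ratio of the two transition temperatures diverges faster than any power of $1/\mu$. For repulsion Eq. (15) holds while $\gamma(\mu)\ll1$. This excludes only the exponentially narrow region near the quantum anomalous Hall state of Ref. [12].

*Generalizations.*— Equation (5) uses only the Hamiltonian (1) and $g\ne0$. It therefore applies at low doping to any weakly interacting lattice with time-reversal and inversion symmetry whose only Fermi surface surrounds an isotropic QBT of oppositely curved bands. Sixfold symmetry guarantees the isotropy. On such lattices the $\ell=\pm3$ doublet is split by terms of relative order $\mu/\varepsilon_0|\gamma|$. These do not affect the chiral ground state when $\mu/\varepsilon_0\ll|\gamma|^3$.

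Two cases are not covered. One is a strongly anisotropic QBT. The other is the kagome lattice with nearest-neighbor hopping alone. Its filled band is flat throughout the zone, so a pair of holes costs only $2\mu$ and the power counting above fails. Further hopping that bends this band away from the Fermi level gives a small positive $\kappa$, and hence $N_C=\pm3$.

*Experimental realization and detection.*— The result removes the need to engineer attraction. A repulsion between neighboring sites, such as that between polarized dipoles, suffices in principle. In a checkerboard optical lattice, $\kappa$ is tuned through the intra-sublattice hoppings, and the low-doping transition lies near $t_0/t\simeq0.5$. The phases on its two sides have three and one chiral Majorana edge modes, and different vortex braiding phases [2].

For $t_0=0$ and $V_1=2V_2<0$, the second-order term exceeds the mean-field one when $\mu\lesssim0.2|V_1|$. The harmonics $f_\ell$ are small, however, and $T_c$ in the controlled regime is far below present cold-atom temperatures. Whether intermediate coupling raises it to an observable value remains open.
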